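\documentclass[reqno,12pt,centertags]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ip}[theorem]{Inverse Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cP}{\mathcal P}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of uniqueness for Barcilon's problem]
{A short proof of uniqueness for Barcilon's inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short self-contained proof of the theorem of Guan, Yang, and Bondarenko on the recovery of a fourth-order operator with complex distribution coefficients from three spectra. We show that the spectra give three of the four entries of a $(2\times2)$ Weyl matrix and, through its determinant, the singularities of the fourth. An elementary estimate on the negative half-axis then yields uniqueness. Neither the Weyl--Yurko matrix nor Birkhoff solutions are needed. Multiple eigenvalues are allowed, and the only assumption is that two of the given spectra are disjoint.
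\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the recovery from three spectra of the differential expression
\begin{equation}\label{l}
l(y)=y^{(4)}-(py')'+qy,\quad x\in(0,1),
\end{equation}
whose coefficients $p\in W_2^{-1}(0,1)$ and $q\in W_2^{-2}(0,1)$ are complex-valued distributions.

The model for such questions is Borg's theorem \cite{Bor}, by which two spectra determine a Sturm--Liouville potential. Barcilon \cite{Bar1,Bar2} proposed a fourth-order analog. One keeps the conditions $y(1)=y''(1)=0$ and obtains three spectra by requiring two of the numbers $y(0)$, $y'(0)$, $y''(0)$ to vanish. A counterexample of Bondarenko \cite{BonC} shows that Barcilon's uniqueness assertion needs an additional hypothesis.

Inverse spectral theory for operators of arbitrary order goes back to Leibenzon \cite{Leib} and Yurko \cite{Yur}. Bondarenko \cite{Bon21,Bon22,Bon23} carried it over to distribution coefficients, using the regularization of Mirzoev and Shkalikov \cite{Mir} and Birkhoff-type solutions (see \cite{Sav}). On this basis, Guan, Yang, and Bondarenko \cite{GYB} proved uniqueness for Barcilon's problem, assuming that certain spectra are simple and separated. Two later proofs concern other boundary conditions. The one in \cite[Section~7]{BonM} is a reduction to McLaughlin's problem, and the one in \cite{GYB2} admits multiple eigenvalues. All three proofs pass through the $(4\times4)$ Weyl--Yurko matrix, some of whose poles are not among the data. The missing information is restored by Laurent expansions and interpolation, after which results of the general theory are invoked.

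In this paper, we prove the theorem of \cite{GYB} directly, by means of two observations. First, it suffices to work with the classical $(2\times2)$ Weyl matrix $N(\lambda)$ (see, e.g., \cite{BM}), whose poles all lie in one given spectrum. Three of its entries are known from the data, and the formula for $\det N(\lambda)$ fixes the fourth up to an entire function. Second, asymptotics are needed only for $\lambda\to-\infty$. On this ray, the two growing exponential solutions of $y^{(4)}=\lambda y$ have equal moduli, and so do the two decaying ones. Hence individual solutions need not be separated, and Gronwall's inequality replaces the Birkhoff theory. We use no results of inverse spectral theory.

Several ingredients are borrowed. The matrix of spectral mappings and its estimation by Cramer's rule belong to the method of \cite{Leib,Yur}. The Phragm\'en--Lindel\"of argument follows Bennewitz's proof \cite{Ben} of the Borg--Marchenko theorem (see \cite{CG} for a matrix version). The formula for $\det N(\lambda)$ is the Pl\"ucker relation, and such identities are familiar in beam theory \cite{Glad}. Lemma~\ref{lem:sym}, the use of the negative half-axis, and the final comparison of matrix entries occur in \cite{GYB}. We prove here everything that we take from these works.

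Section~\ref{sec:main} states the results, Section~\ref{sec:prelim} supplies the auxiliary statements, and Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:lower} treats integrable coefficients with Barcilon's original boundary conditions.

\section{Main results}\label{sec:main}

Let $p=\tau_1'$ and $q=\tau_2''$, where $\tau_1,\tau_2\in L_2(0,1)$. As in \cite{Vlad,Mir,GYB}, the equation $l(y)=\lambda y$ is understood as the system
\begin{equation}\label{sys}
Y'=(F(x)+\lambda E)Y,\qquad
F=\begin{pmatrix}
0&1&0&0\\
-\tau_2&\tau_1&1&0\\
\tau_1\tau_2&-\tau_1^2+2\tau_2&-\tau_1&1\\
\tau_2^2&-\tau_1\tau_2&-\tau_2&0
\end{pmatrix}.
\end{equation}
Here $Y=(y^{[0]},y^{[1]},y^{[2]},y^{[3]})^\top$ is the absolutely continuous column of the quasi-derivatives of $y=y^{[0]}$. The matrix $E$ has $1$ in the position $(4,1)$ and zeros elsewhere. For $1\le j<k\le3$, let $\fS_{jk}$ be the spectrum of \eqref{sys} with the boundary conditions
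\begin{equation}\label{bc}
y^{[j-1]}(0)=y^{[k-1]}(0)=0,\qquad y(1)=y^{[2]}(1)=0.
\end{equation}

\begin{ip}
Recover $p$ and $q$ from $\fS_{12}$, $\fS_{13}$, and $\fS_{23}$.
\end{ip}

Let $T(x,t,\lambda)$ be the matrix solution of \eqref{sys} with $T(t,t,\lambda)=I$. It is entire in $\lambda$, and $\det T=1$ because $\tr F=0$. Let $S(x,\lambda)$ be the $(4\times2)$-matrix formed by the second and fourth columns of $T(x,1,\lambda)$. These columns span the solutions that satisfy the conditions \eqref{bc} at $x=1$. For $1\le j<k\le4$, put
$$
D_{jk}(\lambda):=\text{the minor of $S(0,\lambda)$ in the rows $j$ and $k$}.
$$
Then $\fS_{jk}$ consists of the zeros of $D_{jk}$. As usual, each eigenvalue is counted with its multiplicity as a zero. (By Jacobi's formula for the minors of an inverse matrix, $D_{12}$, $D_{13}$, $D_{14}$ are, up to signs, the functions $\Delta_{22}$, $\Delta_{32}$, $\Delta_{42}$ of \cite{GYB}, and $D_{14}=D_{23}$ by Lemma~\ref{lem:sym}. So the data are the same as there.)

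A tilde will mark the objects built from a second pair $\tilde\tau_1,\tilde\tau_2\in L_2(0,1)$.

\begin{theorem}\label{thm:main}
Suppose that $\fS_{12}=\tilde\fS_{12}$, $\fS_{13}=\tilde\fS_{13}$, $\fS_{23}=\tilde\fS_{23}$, and
\begin{equation}\label{disj}
\fS_{12}\cap\fS_{13}=\varnothing.
\end{equation}
Then $\tau_1=\tilde\tau_1$ and $\tau_2=\tilde\tau_2+cx$ a.e.\ on $(0,1)$ for some $c\in\mathbb C$. In particular, $p=\tilde p$ and $q=\tilde q$.
\end{theorem}

In \cite{GYB}, both problems are assumed to lie in a class $\mathcal W$. Its definition requires three spectra to be simple and includes the following separation condition:

\smallskip
$(\mathcal S)$ No point of $\fS_{12}$ is an eigenvalue of \eqref{sys} with the boundary conditions
$$
y(0)=0,\qquad y(1)=y^{[1]}(1)=y^{[2]}(1)=0.
$$
In the notation of \cite{GYB}, this says that $\Delta_{11}$ and $\Delta_{22}$ have no common zeros.

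\begin{corollary}\label{cor}
Theorem~\ref{thm:main} remains true with $(\mathcal S)$ in place of \eqref{disj}. In particular, it holds for problems of the class $\mathcal W$.
\end{corollary}

The last assertion is the main theorem of \cite{GYB} (Theorem~2.2 there). The term $cx$ cannot be removed; see \cite[Theorem~2.3]{GYB}.

\section{Preliminaries}\label{sec:prelim}

From the theory of entire functions, we need only the following standard fact.

\begin{proposition}\label{prop:PL}
Let an entire function $f$ be a quotient of two entire functions of order less than $1/2$. If $f(\lambda)=o(|\lambda|)$ as $\lambda\to-\infty$, then $f$ is constant.
\end{proposition}

\begin{proof}
By Hadamard's factorization theorem, $f$ has order less than $1/2$. So does $g(\lambda)=(f(\lambda)-f(0))/\lambda$, and $g(\lambda)\to0$ as $\lambda\to-\infty$. An entire function of order less than $1/2$ that is bounded on a ray is constant, by the Phragm\'en--Lindel\"of theorem (see \cite{Lev} for both theorems). Hence $g\equiv0$.
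\end{proof}

\begin{lemma}\label{lem:sym}
$D_{14}\equiv D_{23}$.
\end{lemma}

\begin{proof}
Define the skew-symmetric matrix $J$ by $Z^\top JY=z_1y_4-z_2y_3+z_3y_2-z_4y_1$. By \eqref{sys}, the matrix $J(F+\lambda E)$ is symmetric. Therefore $Z^\top JY$ does not depend on $x$ when $Z$ and $Y$ solve \eqref{sys}. For the two columns of $S$, it equals $0$ at $x=1$ and $D_{14}-D_{23}$ at $x=0$.
\end{proof}

For $|\lambda|=r^4$, $r\ge1$, and a $(4\times4)$-matrix $X$, put
$$
\hat X:=R^{-1}XR=[r^{k-j}X_{jk}]_{j,k=1}^4,\qquad R:=\diag(1,r,r^2,r^3).
$$
Throughout, $\mu:=1/\sqrt2$, and $\|\cdot\|$ is the Euclidean operator norm.

\begin{lemma}\label{lem:est}
The entries of $T(x,t,\lambda)$ have order at most $1/4$ in $\lambda$. For $\lambda=-r^4$ and $r\to+\infty$, we have
\begin{align}
\hat T(x,t,\lambda)&=O(e^{\mu r|x-t|}),\label{estT}\\
D_{jk}(\lambda)&=r^{j+k-6}e^{2\mu r}(d_{jk}+o(1)),\qquad
d_{jk}:=-\tfrac14\sin\tfrac{3\pi(k-j)}4\ne0.\label{estD}
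\end{align}
\end{lemma}

\begin{proof}
The matrix $\hat T$ satisfies $\hat T'=(rA+B)\hat T$. Here $A$ is the unitary matrix with ones on the superdiagonal, $\lambda/|\lambda|$ in the position $(4,1)$, and zeros elsewhere. For $B=B(x,r)$, there is $b\in L_1(0,1)$ such that
$$
\|B\|\le b(x),\qquad \|B-\tau_1(x)G\|\le b(x)/r,\qquad G:=\diag(0,1,-1,0).
$$
Gronwall's inequality gives $\|\hat T\|\le\exp(r+\|b\|_{L_1})$, which proves the bound on the order.

Now let $\lambda=-r^4$. The eigenvalues of $A$ are the four roots $\omega_m=\mu(\pm1\pm i)$ of $\omega^4=-1$, with the orthonormal eigenvectors $v_m=\frac12(1,\omega_m,\omega_m^2,\omega_m^3)^\top$. In particular, $\|e^{sA}\|=e^{\mu|s|}$ for real $s$. We claim that
\begin{equation}\label{u}
u(x):=e^{-\mu r|x-t|}\,\|\hat T(x,t,\lambda)-e^{r(x-t)A}\|\to0,\quad r\to+\infty.
\end{equation}
By variation of constants, the difference under the norm equals $\int_t^xe^{r(x-s)A}B\,\hat T(s,t,\lambda)\,ds$. Adding and subtracting $e^{r(s-t)A}$ in the last factor, we get
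$$
u(x)\le\varepsilon(r)+\frac{\|b\|_{L_1}}r+\Big|\int_t^xb(s)u(s)\,ds\Big|,
$$
where
$$
\varepsilon(r):=\sup_{x,t\in[0,1]}\Big\|e^{-\mu r|x-t|}\int_t^x\tau_1(s)\,e^{r(x-s)A}Ge^{r(s-t)A}\,ds\Big\|.
$$
By Gronwall's inequality, it suffices to show that $\varepsilon(r)\to0$. In the basis $\{v_m\}$, the last matrix has the entries
$$
(v_m^*Gv_n)\int_t^x\tau_1(s)\,e^{r\omega_m(x-s)+r\omega_n(s-t)-\mu r|x-t|}\,ds.
$$
For $m=n$ they vanish, since $v_m^*Gv_m=\frac14\tr G=0$. For $m\ne n$, the exponential has modulus at most $1$ between $t$ and $x$, and its integral over any subinterval is at most $2/(r|\omega_m-\omega_n|)$ in modulus. Approximating $\tau_1$ by step functions in $L_1$, we see that these entries tend to zero uniformly in $x$ and $t$. This proves \eqref{u}, and \eqref{estT} follows.

Finally, $(e^{-rA})_{jk}=\frac14\sum_m\omega_m^{j-k}e^{-r\omega_m}$, and the growing terms come from $\omega=e^{3\pi i/4}$ and $\bar\omega=\omega^{-1}$. By \eqref{u}, the submatrix of $\hat T(0,1,\lambda)$ in the rows $j,k$ and the columns $2,4$ is therefore
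$$
\frac14\begin{pmatrix}\omega^j&\omega^{-j}\\ \omega^k&\omega^{-k}\end{pmatrix}
\begin{pmatrix}e^{-r\omega}&0\\0&e^{-r\bar\omega}\end{pmatrix}
\begin{pmatrix}\omega^{-2}&\omega^{-4}\\ \omega^2&\omega^4\end{pmatrix}+o(e^{\mu r}).
$$
Its determinant is $r^{6-j-k}D_{jk}(\lambda)$, and this gives \eqref{estD}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We proceed in three steps.

\smallskip
\textbf{Step 1.} \emph{The two Weyl matrices differ by an entire function in one entry.}

For $1\le j<k\le3$, the quotient $D_{jk}/\tilde D_{jk}$ is entire, and it tends to $1$ as $\lambda\to-\infty$ by \eqref{estD}. Proposition~\ref{prop:PL} gives $D_{jk}=\tilde D_{jk}$. By Lemma~\ref{lem:sym}, also $D_{14}=\tilde D_{14}$.

Let $S_+$ and $S_-$ be the upper and lower $(2\times2)$-blocks of $S(0,\lambda)$. Define the Weyl matrix $N:=S_-S_+^{-1}$. Then
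$$
N=\frac1{D_{12}}\begin{pmatrix}-D_{23}&D_{13}\\-D_{24}&D_{14}\end{pmatrix},
\qquad
\det N=\frac{\det S_-}{\det S_+}=\frac{D_{34}}{D_{12}}.
$$
Thus $N$ and $\tilde N$ can differ only in the position $(2,1)$. Put $h:=N_{21}-\tilde N_{21}$. Comparing these entries and the two determinants, we find
\begin{equation}\label{h}
hD_{12}=\tilde D_{24}-D_{24},\qquad hD_{13}=\tilde D_{34}-D_{34}.
\end{equation}
By \eqref{disj}, the functions $D_{12}$ and $D_{13}$ have no common zeros. Hence $h$ is entire.

\smallskip
\textbf{Step 2.} \emph{The matrix of spectral mappings is lower triangular and independent of $\lambda$.}

Put
$$
\Phi(x,\lambda):=T(x,0,\lambda)\begin{pmatrix}I&0\\N(\lambda)&I\end{pmatrix},
\qquad \cP:=\Phi\tilde\Phi^{-1}.
$$
By Step~1,
\begin{equation}\label{P}
\cP(x,\lambda)=T(x,0,\lambda)\,(I+h(\lambda)E)\,\tilde T(0,x,\lambda).
\end{equation}
So $\cP$ is entire in $\lambda$. By \eqref{h} and Lemma~\ref{lem:est}, the entries of $D_{12}\cP$ have order at most $1/4$.

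Fix $x\in[0,1]$ and let $\lambda=-r^4\to-\infty$. The last two columns of $\hat\Phi$ are columns of $\hat T(x,0,\lambda)$, so they are $O(e^{\mu rx})$. The first two columns of $\Phi$ form the matrix $S(x,\lambda)S_+^{-1}$. Accordingly, those of $\hat\Phi$ form $W(x)W_+^{-1}$, where $W(x)$ consists of the second and fourth columns of $\hat T(x,1,\lambda)$, and $W_+$ is the upper block of $W(0)$. Lemma~\ref{lem:est} gives
$$
W(x)=O(e^{\mu r(1-x)}),\qquad W_+=O(e^{\mu r}),\qquad
\det W_+=r^3D_{12}\sim d_{12}e^{2\mu r}.
$$
Since $W_+$ is a $(2\times2)$-matrix, $W_+^{-1}=O(e^{-\mu r})$. Hence the first two columns of $\hat\Phi$ are $O(e^{-\mu rx})$. The same estimates hold for the second problem.

Since $\det\tilde\Phi=1$, Cramer's rule shows that $\hat\cP_{jk}$ is the determinant of $R^{-1}\tilde\Phi R$ with its $k$-th row replaced by the $j$-th row of $\hat\Phi$. Every term of this determinant has two factors $O(e^{-\mu rx})$ and two factors $O(e^{\mu rx})$. Thus $\hat\cP_{jk}=O(1)$, that is,
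$$
\cP_{jk}(x,-r^4)=O(r^{j-k}).
$$
As $j-k\le3$, Proposition~\ref{prop:PL} shows that $\cP_{jk}$ does not depend on $\lambda$. For $j<k$, it tends to zero and therefore vanishes.

\smallskip
\textbf{Step 3.} \emph{The coefficients are related as claimed.}

Take $\lambda=0$ in \eqref{P} and put $c:=h(0)$. We see that $\cP=\cP(x)$ is absolutely continuous, $\det\cP=1$, and
\begin{equation}\label{PF}
\cP'=F\cP-\cP\tilde F\quad\text{a.e. on }(0,1),\qquad \cP(0)=I+cE.
\end{equation}
The entries $(j,j+1)$ of this equation read $\cP_{j+1,j+1}=\cP_{jj}$. So the diagonal entries of $\cP$ all equal one continuous function $f$, with $f^4=1$ and $f(0)=1$. Hence $f\equiv1$.

Now the entries $(1,1)$, $(4,4)$, $(2,2)$, $(2,1)$, $(4,3)$ of \eqref{PF} give, in turn,
$$
\cP_{21}=0,\quad \cP_{43}=0,\quad \cP_{32}=\tilde\tau_1-\tau_1,\quad
\cP_{31}=\tau_2-\tilde\tau_2,\quad \cP_{42}=\tilde\tau_2-\tau_2.
$$
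The entry $(3,2)$ becomes
$$
\cP_{32}'=\tilde\tau_1^2-\tau_1^2-(\tau_1+\tilde\tau_1)\cP_{32}
+2(\tau_2-\tilde\tau_2)+\cP_{42}-\cP_{31}=0.
$$
Since $\cP_{32}(0)=0$, we get $\cP_{32}\equiv0$ and $\tau_1=\tilde\tau_1$. The entries $(4,1)$ and $(3,1)$ then read
\begin{align*}
\cP_{41}'&=\tau_2^2-\tilde\tau_2^2-\tau_2\cP_{31}+\tilde\tau_2\cP_{42}=0,\\
\cP_{31}'&=\tau_1(\tau_2-\tilde\tau_2-\cP_{31})+\cP_{41}=\cP_{41}.
\end{align*}
Since $\cP_{41}(0)=c$ and $\cP_{31}(0)=0$, we conclude that $\tau_2-\tilde\tau_2=\cP_{31}=cx$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We show that $(\mathcal S)$ implies \eqref{disj}. Suppose that $D_{12}(\lambda_0)=D_{13}(\lambda_0)=0$, and let $s_1,\dots,s_4$ be the rows of $S(0,\lambda_0)$. If $s_1\ne0$, then $s_2$ and $s_3$ are multiples of $s_1$. Hence $D_{14}(\lambda_0)=D_{23}(\lambda_0)=0$, and $s_4$ is a multiple of $s_1$ as well. This is impossible, because $S$ has rank $2$. So $s_1=0$. The second column of $S(x,\lambda_0)$ is then a nontrivial solution with $y(0)=y(1)=y^{[1]}(1)=y^{[2]}(1)=0$, contrary to $(\mathcal S)$.
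\end{proof}

\section{Lower singularity orders}\label{sec:lower}

For more regular coefficients, other quasi-derivatives are available. Up to and including the first paragraph of Step~3, we used only the following properties of $F$. Its entries are integrable, it has ones on the superdiagonal and zeros above it, its diagonal is a scalar function times $G$, and $JF$ is symmetric. For another matrix with these properties, only the final comparison of entries has to be redone. We do this in the classical case (cf.\ \cite[Example~5.2]{GYB}).

\begin{example}
Let $p,q\in L_1(0,1)$ and
$$
F=\begin{pmatrix}0&1&0&0\\0&0&1&0\\0&p&0&1\\-q&0&0&0\end{pmatrix}.
$$
Then $y^{[1]}=y'$ and $y^{[2]}=y''$, so \eqref{bc} are Barcilon's boundary conditions. Suppose that two such problems have the same three spectra and that \eqref{disj} holds. The matrix $F$ has the listed properties, so $\cP$ is unit lower triangular and satisfies \eqref{PF}. The entries $(1,1)$, $(4,4)$, $(2,2)$, $(2,1)$, $(4,3)$, $(3,1)$ of \eqref{PF} show, in turn, that $\cP_{21}$, $\cP_{43}$, $\cP_{32}$, $\cP_{31}$, $\cP_{42}$, $\cP_{41}$ vanish. Hence $\cP=I$, and \eqref{PF} gives $F=\tilde F$. Thus $p=\tilde p$ and $q=\tilde q$ a.e.\ on $(0,1)$.
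\end{example}

\end{document}
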